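\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\MM{{\mathcal M}}
\def\DD{{\mathcal D}}
\def\al{\alpha}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Attracting cycles of the Jenkins--Traub method]{On attracting cycles and the complexity of the Jenkins--Traub method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Jenkins--Traub method, a standard root finder for complex polynomials. It consists of two preparatory stages and a main iteration, and it is known to converge if the preparation is long enough. We prove that the main iteration is not generally convergent: in every degree $d\ge5$, it has attracting cycles for an open set of polynomials. We deduce that the complete method does not run in polynomial time. In every large fixed degree there are polynomials with $O(b)$-bit coefficients for which it needs $\Omega(2^b)$ iterations to find a single root to $b+O(1)$ bits, regardless of the random shift and of the lengths of the stages.

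This bound is sharp: in such a degree, the worst case number of iterations needed to isolate one of the roots, when these have mutual distance at least $\delta$, has order $1/\delta$. For uniformly distributed roots, polynomially many iterations suffice.
\end{abstract}
\maketitle

\section{Introduction}

The root finding method of Jenkins and Traub \cite{JT,JT2} dates from 1970. It has long been part of numerical libraries, and \cite[p.~369]{NR} calls it ``practically a standard in black-box polynomial root-finders''. Its first two stages, of $L$ steps together, prepare an auxiliary polynomial. Its third stage updates this polynomial along with an approximation to a root, and converges locally with order at least $2.618\ldots$ \cite{Ford}. Jenkins and Traub proved that the third stage converges if $L$ is sufficiently large.

The value of $L$ required by their proof is very large when the roots are close together. The question is whether so long a preparation is really needed, or whether the method runs in polynomial time. For Newton's method with suitable starting points, polynomial bounds are known both in the worst case \cite{Sch} and for random roots \cite{BAS}.

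The answer depends on the global dynamics of the third stage. Following McMullen \cite{McM}, an iteration is \emph{generally convergent} if it finds a root for an open dense set of polynomials and initial data. Newton's method does not have this property. Neither do the methods of Weierstrass and of Ehrlich--Aberth, by computer assisted work of Reinke, Schleicher and Stoll \cite{RSS} and of Grabbel, Srkalovic and Schleicher \cite{GSS}. Batterson and Smillie \cite{BS} proved a similar result for Rayleigh quotient iteration on real nonsymmetric matrices; the third stage is a related, but different, iteration for the companion matrix. For the Jenkins--Traub method, both general convergence and polynomial running time have to our knowledge remained open.

We answer both questions in the negative. The method, with its stage lengths $M\le L$, its random angle $\vartheta$ and its approximations (or \emph{shifts}) $s_m$, is recalled in Definition~\ref{Def:JT}.

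\begin{theorem}[Attracting Cycles]\label{Thm:Cycles}
For every degree $d\ge5$ there is a non-empty open set of monic polynomials for which the third stage of the Jenkins--Traub method has an attracting cycle, none of whose shifts is a root. In particular, the third stage is not generally convergent.
\end{theorem}

\begin{theorem}[Exponential Worst Case]\label{Thm:Slow}
For every sufficiently large degree $d$ there is an $\eta>0$ with the following property. For every $\delta\in(0,\eta)$ there is a non-empty open set of monic polynomials of degree $d$, with roots in the unit disk at mutual distance at least $\eta\delta$, such that for all angles $\vartheta$ and all stage lengths
\[
0\le M\le L\le \eta/\delta
\]
the method converges to an attracting cycle, and all its shifts have distance at least $\eta\delta$ from all roots. For $\delta=2^{-b}$, this set contains a polynomial whose coefficients are in $\Q(i)$ and have $O(b)$ bits.
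\end{theorem}

\begin{remark}
Theorem~\ref{Thm:Slow} allows the third stage to run forever, and it holds for every rule that decides when to end the second stage. It does not help to discard a failed attempt and to try another angle. The order $1/\delta$ is optimal (see Remark~\ref{Rem:Optimal}).
\end{remark}

\begin{remark}[Scope of the Results]
We treat the complex version of the method in exact arithmetic. Our cycles have large period, and we give no explicit value for this period or for the least degree in Theorem~\ref{Thm:Slow}. General convergence in degrees $3$ and $4$ is not decided here. No computer search is involved: the only numerical step is to locate one zero of a polynomial with four terms (Lemma~\ref{Lem:Zero}).
\end{remark}

\section{The three stages of the Jenkins--Traub method}

Let $p(z)=\sum_{j=0}^d a_jz^j$ be monic, with distinct roots $\al_1,\dots,\al_d$. For a polynomial $H$ of degree $d-1$, write $\overline H$ for its monic multiple.

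\begin{definition}[The Jenkins--Traub Method]\label{Def:JT}
Suppose that $a_0\ne0$. Let $\beta>0$ be the solution of $\sum_{j\ge1}|a_j|\beta^j=|a_0|$. Choose integers $0\le M\le L$ and an angle $\vartheta$, and put $\sigma=\beta e^{i\vartheta}$. Starting with $H_0=p'$, set
\[
H_{m+1}(z)=\frac1{z-s_m}\left(H_m(z)-\frac{H_m(s_m)}{p(s_m)}\,p(z)\right).
\]
The shifts are $s_m=0$ for $m<M$ (first stage), $s_m=\sigma$ for $M\le m<L$ (second stage), and
\[
s_L=\sigma-\frac{p(\sigma)}{\overline H_L(\sigma)},\qquad
s_{m+1}=s_m-\frac{p(s_m)}{\overline H_{m+1}(s_m)}\quad\text{for } m\ge L
\]
(third stage). The method stops if a shift is a root.
\end{definition}

As in \cite{JT}, we describe $H$ by its \emph{weights} $c_j$, defined by
\[
g(z):=\frac{H(z)}{p(z)}=\sum_{j=1}^d\frac{c_j}{z-\al_j}\;.
\]
Initially all weights are $1$, and a step with shift $s$ divides $c_j$ by $\al_j-s$. The shift $s_L$ is the mean of the roots with coefficients proportional to $c_j/(\al_j-\sigma)$, where the $c_j$ are the weights of $H_L$. The third stage iterates the map $(c,s)\mapsto(\hat c,\hat s)$ given by
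\begin{equation}\label{Eq:Map}
\hat c_j=\frac{c_j}{\al_j-s},\qquad
\hat s=\frac{\sum_j c_j\al_j(\al_j-s)^{-2}}{\sum_j c_j(\al_j-s)^{-2}}\;,
\end{equation}
or equivalently by
\begin{equation}\label{Eq:MapG}
\hat g(z)=\frac{g(z)-g(s)}{z-s},\qquad \hat s=s+\frac{g(s)}{g'(s)}\;.
\end{equation}
Only the ratios of the weights matter, so a \emph{state} $(c,s)$ is a point of $\mathbb P^{d-1}\times\C$. A step is defined if $s$ is not a root and $\hat s\notin\{s,\infty\}$; the condition $\hat s\ne s$ means that the new $H$ has degree $d-1$. When we speak of cycles and their basins, we require all steps to be defined. The map \eqref{Eq:Map} commutes with affine changes of the variable. It depends holomorphically on the $\al_j$, and it also makes sense when some of them vanish or coincide.

The following upper bound is a quantitative version of the convergence proof in \cite{JT}.

\begin{theorem}[Separated Roots]\label{Thm:Upper}
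Suppose that the roots of $p$ are non-zero, lie in the unit disk and have mutual distance at least $\delta$. Let $\vartheta$ be uniformly distributed, and let
\[
L-M\ge 12\,d^5\delta^{-1}\log(5\cdot3^Md)\;.
\]
Then with probability at least $1/2$ there is a root $\al$ such that $|s_{L+k}-\al|\le 4^{-2^k}\delta$ for all $k\ge0$.
\end{theorem}

\begin{proof}
Let $r=\min_j|\al_j|$. Then $\beta\le r$ and $(1+\beta/r)^d\ge2$, so $\beta\ge 2r/(3d)$. For $j\ne l$, the difference $|\al_j-\sigma|^2-|\al_l-\sigma|^2$ is a constant plus $2\beta|\al_j-\al_l|\cos(\vartheta-\vartheta_{jl})$, for some angle $\vartheta_{jl}$. The cosine lies in a given interval of length $2u\le2$ with probability at most $\frac2\pi\arcsin\sqrt u\le\sqrt u$. Thus, with probability at least $1/2$, all these differences have absolute value at least $2\beta|\al_j-\al_l|/d^4$. We assume that this is the case.

Let $\al_1$ be the root closest to $\sigma$, and put $x_j=|\al_j-\al_1|$. We have $|\al_1-\sigma|\le2r$ and $|\al_1|\le3r$. Therefore
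\[
\left|\frac{\al_j-\sigma}{\al_1-\sigma}\right|\ge\left(1+\frac{x_j}{3d^5}\right)^{1/2}\ge\exp\frac{x_j}{12d^5}\;.
\]
With $\lambda=\log(5\cdot3^Md)\ge1$, the weights of $H_L$ satisfy $|c_j/c_1|\le3^Me^{-\lambda x_j/\delta}$. Since $x_j\ge\delta$ for $j\ne1$, we get $\sum_{j\ne1}(x_j/\delta)|c_j/c_1|\le1/5$. Hence the third stage starts in a state with
\[
\sum_{j\ne1}|c_j/c_1|\le1/5,\qquad \rho:=|s-\al_1|\le\delta/4\;.
\]
In any such state, $\rho/|\al_j-s|\le4\rho/(3x_j)\le1/3$ for $j\neq1$. So the ratios $|c_j/c_1|$ decrease in the next step, and
\[
|\hat s-\al_1|\le\frac{16\rho^2}{9\delta}\cdot\frac{1/5}{1-1/45}\le\frac{\rho^2}{\delta}\;.
\]
The claim follows by induction.
\end{proof}

\section{Attracting cycles}

We begin by explaining the construction. A cycle of \eqref{Eq:Map} has $d$ multipliers, but up to affine maps there are only $d-2$ parameters with which to make them small. A shortage of this kind is also the main obstacle in \cite{RSS,GSS}. We deal with it in a degenerate family in which two multipliers tend to $1$, so that we only need to control the directions from which they approach.

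We start with the two roots $0$ and $1$ and a saddle cycle of large period $n$ that passes through $s=\infty$. Then we add three roots with small weights. The root $\al_3=1/h$ is far away. Once in every $n$ steps the shift comes very close to it, and this changes the derivative substantially while the orbit hardly moves. The roots $\al_1$ and $\al_2$ provide the small pushes that make the shift return to the right place.

After rescaling, the return map has a limit as $h\to0$. In this limit we find a cycle of period $3$ for which three multipliers are inside the unit disk. The other two belong to the weights of $\al_1$ and $\al_2$. For $h\ne0$ they differ from $1$ by terms of exact orders $h$ and $h^n$, and a suitable argument of $h$ moves both into the unit disk. Finally, we add many distant roots that lead the initial state of the method into the basin of this cycle.

Throughout, $\omega=e^{2\pi i/3}$, and $n$ is a large odd integer. We first fix $n$ and only then let $h$ tend to $0$.

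\subsection{A cycle in degree two}

Let $\al_4=0$ and $\al_5=1$. For $j=1,2,3$ we put $Y_j=1-1/\al_j$, and we use the coordinates
\[
X=-c_4/c_5,\qquad S=1-1/s,\qquad e_j=\al_jc_j/c_4\;.
\]
Since $\al_j-s=\al_js(Y_j-S)$, the map \eqref{Eq:Map} becomes
\begin{equation}\label{Eq:Cayley}
\hat X=XS,\qquad
\hat S=XS^2\,\frac{1-\sum_jY_je_jr_j^2}{1-XS^2\sum_je_jr_j^2},\qquad
\hat e_j=e_jr_j\;,
\end{equation}
where $r_j=(1-Y_j)/(S-Y_j)$. To first order, the root $\al_j$ adds the term $(XS^2-Y_j)e_jr_j^2$ to $\log\hat S$. Note that \eqref{Eq:Cayley} has no singularity at $S=1$, which corresponds to $s=\infty$.

If all $e_j$ vanish, the map is $(X,S)\mapsto(XS,XS^2)$. Let $F_m$, $m\in\Z$, be the Fibonacci numbers, and let $N=F_{n-1}+F_{n+1}$. Then
\[
X_m=\exp(2\pi iF_{2m-1}/N),\qquad S_m=\exp(2\pi iF_{2m}/N)
\]
is an orbit with $S_0=1$. It has period $n$, because $F_{m+n}-F_{m-n}=NF_m$ for odd $n$. The $n$ points $S_m$ are distinct, because the $F_{2m}$ with $|m|<n/2$ are distinct and satisfy $|F_{2m}|<N/2$. We call this orbit the \emph{base cycle}.

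Infinitesimal deviations $x_m,y_m$ of $\log X,\log S$ from the base cycle satisfy
\begin{equation}\label{Eq:Linear}
x_{m+1}=x_m+y_m,\qquad y_{m+1}=x_m+2y_m+K_m\;,
\end{equation}
where the \emph{kicks} $K_m$ come from the additional roots. The matrix $A=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ is hyperbolic, so for bounded kicks $(K_m)_{m\in\Z}$ there is a unique bounded solution. Eliminating $x$ gives $y_{m+1}-3y_m+y_{m-1}=K_m-K_{m-1}$, and hence
\begin{equation}\label{Eq:Green}
y_m=\sum_{l\in\Z}G_{m-l}K_l,\qquad
G_m=\begin{cases}\theta q^{m-1}&\text{if } m\ge1,\\ -\theta q^{-m}&\text{if } m\le0,\end{cases}
\end{equation}
where $q=(3-\sqrt5)/2$ and $1/\theta=4-q=3.618\ldots$.

Next we place $\al_1$ and $\al_2$ so that $\al_j$ interacts essentially only with step number $j$. Put
\[
R_m(Y)=\frac{1-Y}{S_m-Y},\qquad \Lambda(Y)=\prod_{m=0}^{n-1}R_m(Y),\qquad \zeta_1=1,\quad\zeta_2=\omega\;.
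\]
Thus $\Lambda(Y)$ is the factor by which an infinitesimal weight at $Y$ is multiplied along the base cycle.

\begin{lemma}[Two Auxiliary Roots]\label{Lem:Aux}
For large $n$ there are distinct points $Y_1^*,Y_2^*\in\C\setminus\{0,S_0,\dots,S_{n-1}\}$ with $\Lambda(Y_j^*)=\zeta_j$ and $\Lambda'(Y_j^*)\ne0$, such that the numbers
\[
\kappa_{j,m}=(S_{m+1}-Y_j^*)\,R_m(Y_j^*)^2\prod_{l=0}^{m-1}R_l(Y_j^*),\qquad
\lambda_{j,m}=\frac{-S_m}{S_m-Y_j^*}
\]
for $0\le m<n$ satisfy, as $n\to\infty$,
\[
\sum_{m\ne j}|\kappa_{j,m}|=o(|\kappa_{j,j}|),\qquad
\sum_{m\ne j}|\lambda_{j,m}|=o(|\lambda_{j,j}|)\;.
\]
\end{lemma}

\begin{proof}
In this proof, $c$ and $C$ denote positive constants independent of $n$. Use the coordinate $u=N(Y-1)/(2\pi i)$, and let $u_m$ correspond to $S_m$, with indices reduced to $|m|<n/2$. Then $R_m=u/(u-u_m)$. We have $|u_m|\ge\frac2\pi F_{2|m|}$, and $u_m\to F_{2m}$ for fixed $m$. Hence on the disk $U_j=\{|u-F_{2j}|\le1/2\}$ we have $|u-u_m|\ge c$ for $m\ne j$, as well as $R_0=1$ and $|R_m|\le C/F_{2|m|}$ for $m\ne0,j$.

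It follows that every product of distinct factors $R_m$ with $m\ne j$ is bounded by a constant on $U_j$, and that the product $P$ of all of them satisfies $0<|P|\le e^{-cn^2}$. The equation $\Lambda=\zeta_j$ reads
\[
u-u_j=\zeta_j^{-1}uP(u)\;.
\]
By Rouch\'e's theorem it has exactly one solution in $U_j$, counted with multiplicity. This solution defines $Y_j^*$, and $\rho=|u-u_j|$ satisfies $0<\rho\le Ce^{-cn^2}$.

At this point $|R_j|$ is comparable to $1/\rho$. So $|\kappa_{j,j}|\ge c/(N\rho^2)$, while $|\kappa_{j,m}|\le C/\rho$ and $|\lambda_{j,m}/\lambda_{j,j}|\le C\rho$ for $m\ne j$. Since $N\le2^n$, we have $nN\rho\to0$, and both estimates follow.
\end{proof}

\subsection{The limit system}

We now define the map that will appear as the limit of the rescaled return map.

\begin{definition}[The Limit Map]\label{Def:Limit}
Let $v=(\xi,\nu,\gamma)\in\C^3$ with $\nu\gamma\ne0$, let $\varphi=(\varphi_1,\varphi_2)\in\C^2$, and put $k=\gamma/\nu^2$. Run \eqref{Eq:Linear} for $n$ steps from $(x_0,y_0)=(\xi,\nu)$, with kicks $K_m=\varphi_1\kappa_{1,m}+\varphi_2\kappa_{2,m}$ and an additional kick $k$ at $m=0$. The \emph{limit map} and its two \emph{drifts} are
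\[
\Phi(v,\varphi)=(x_n,\;y_n,\;\gamma/\nu,\;\varphi_1,\;\omega\varphi_2),\qquad
D_j(v,\varphi)=\sum_{m=0}^{n-1}\lambda_{j,m}y_m\;.
\]
We write $\Phi^{\circ3}(v,\varphi)=(\Psi(v,\varphi),\varphi)$ and $\DD_j=D_j+D_j\circ\Phi+D_j\circ\Phi^{\circ2}$.
\end{definition}

The cycle of $\Phi$ that we need comes from the following number.

\begin{lemma}\label{Lem:Zero}
The polynomial $\Pi(t)=1+128t^{19}+16\omega t^8+12\omega^2t^7$ has a zero $t_*$ with $1/2<|t_*|<3/4$ such that $b_*=128t_*^{19}$ satisfies $b_*\notin\{1/2,1\}$ and
\begin{gather}
\left|\left(1-\frac{b_*}\theta\right)\left(1-\frac1\theta\right)\left(1-\frac1{2\theta}\right)\right|<0.9\;,\label{Eq:Det}\\
b_*-8(1-b_*)t_*^8+8(1-2b_*)t_*^7\ne0\;.\label{Eq:Nondeg}
\end{gather}
\end{lemma}

\begin{proof}
Consider $\Pi(\frac34e^w)$ as a function of $w$ near $w_0=-0.021-0.0075i$. At $w_0$, its three non-constant terms are, to five decimals,
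\[
0.35947-0.05157i,\qquad -0.60551+1.21117i,\qquad -0.75331-1.15963i\;.
\]
So its absolute value at $w_0$ is less than $0.0007$, and that of its derivative is greater than $3.2$. Its second derivative is bounded by $300$ on the disk $|w-w_0|\le0.001$. Since $0.0032>0.0007+0.00015$, Rouch\'e's theorem gives a zero in this disk. There $0.73<|t_*|<0.74$, and with errors less than $0.01$ we have
\[
b_*\approx0.36-0.05i,\qquad 8t_*^8\approx0.676-0.041i,\qquad 8t_*^7\approx0.921-0.048i\;.
\]
The three factors in \eqref{Eq:Det} thus have absolute values less than $0.4$, $2.62$ and $0.81$, and the left side of \eqref{Eq:Nondeg} has real part greater than $0.1$.
\end{proof}

\begin{lemma}[A Cycle of the Limit Map]\label{Lem:Limit}
For large $n$, the map $\Phi^{\circ3}$ has a fixed point with $\varphi_2\ne0$ at which
\begin{enumerate}
\item[(a)] all eigenvalues of $\MM=\partial\Psi/\partial v$ lie in the open unit disk;
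\item[(b)] the leading principal minors $\Delta_3,\Delta_4,\Delta_5$ of orders $3,4,5$ of the matrix
\[
J=\frac{\partial(\Psi-v,\;\DD_1,\;\DD_2)}{\partial(v,\;\varphi_1,\;\varphi_2)}
\]
are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We number the iterations of $\Phi$ by $\ell$, and put $\psi_j=\kappa_{j,j}\varphi_j$.

\smallskip\noindent
\emph{Step 1: orbits of period three.}
Let $k_\ell$ be any sequence of period $3$. Consider the kicks $K_{n\ell+m}=\varphi_1\kappa_{1,m}+\omega^\ell\varphi_2\kappa_{2,m}$ for $0\le m<n$, with an additional kick $k_\ell$ at time $n\ell$. They have period $3n$, and so does the bounded solution of \eqref{Eq:Linear}. By \eqref{Eq:Green} and Lemma~\ref{Lem:Aux}, all $y_m$ are $O(\|k\|+\|\psi\|)$ uniformly in $n$, and for $m=0,1,2$ we have
\begin{equation}\label{Eq:Response}
y_{n\ell+m}=G_mk_\ell+G_{m-1}\psi_1+G_{m-2}\,\omega^\ell\psi_2+o(1)(\|k\|+\|\psi\|)
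\end{equation}
as $n\to\infty$. For $m=0$ the exact formula has the form
\begin{equation}\label{Eq:Exact}
y_{n\ell}=\sum_{l\in\Z}G_{n(\ell-l)}k_l+\chi_1\psi_1+\chi_2\,\omega^\ell\psi_2,\qquad \chi_j\to G_{-j}\ne0\;.
\end{equation}

Along any orbit of $\Phi$ we have
\begin{equation}\label{Eq:Gamma}
\nu_\ell=\gamma_\ell/\gamma_{\ell+1},\qquad k_\ell=\gamma_{\ell+1}^2/\gamma_\ell\;.
\end{equation}
Conversely, let $\gamma_\ell\ne0$ be a sequence of period $3$. Define $\nu_\ell$ and $k_\ell$ by \eqref{Eq:Gamma}, and put
\[
f_\ell^{(n)}=\nu_\ell-\sum_{l\in\Z}G_{n(\ell-l)}k_l\;.
\]
By \eqref{Eq:Exact}, the sequence belongs to a fixed point of $\Phi^{\circ3}$ if and only if
\begin{equation}\label{Eq:Periodic}
f_\ell^{(n)}=\chi_1\psi_1+\chi_2\,\omega^\ell\psi_2\qquad(\ell=0,1,2)
\end{equation}
for some $\psi_1,\psi_2$. This is equivalent to $\sum_{\ell=0}^2\omega^\ell f_\ell^{(n)}=0$. As $n\to\infty$, we have, locally uniformly in $(\gamma_0,\gamma_1,\gamma_2)$,
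\[
f^{(n)}_\ell\to f_\ell:=\nu_\ell+\theta k_\ell=\nu_\ell(1+b_\ell),\qquad\text{where }\ b_\ell=\theta\gamma_{\ell+1}^3/\gamma_\ell^2\;.
\]

\smallskip\noindent
\emph{Step 2: the characteristic polynomial of $\MM$.}
We denote infinitesimal variations by a dot, and put $I_\ell=\dot\gamma_\ell/\gamma_\ell$. By \eqref{Eq:Gamma},
\begin{equation}\label{Eq:Variation}
\dot\nu_\ell=\nu_\ell(I_\ell-I_{\ell+1}),\qquad \dot k_\ell=k_\ell(2I_{\ell+1}-I_\ell)\;.
\end{equation}
For fixed $\varphi$, the column vector $z_\ell=(\dot\xi_\ell,\dot\nu_\ell)$ satisfies $z_{\ell+1}=A^nz_\ell+\dot k_\ell A^{n-1}\binom01$. The matrix $A^n=\left(\begin{smallmatrix}F_{2n-1}&F_{2n}\\F_{2n}&F_{2n+1}\end{smallmatrix}\right)$ has determinant $1$; let $\tau$ be its trace. The Cayley--Hamilton theorem gives
\[
\dot\nu_{\ell+1}-\tau\dot\nu_\ell+\dot\nu_{\ell-1}=F_{2n-1}\dot k_\ell-\dot k_{\ell-1}\;.
\]
Inserting \eqref{Eq:Variation}, we obtain $I_{\ell+2}=P_\ell I_{\ell+1}-Q_\ell I_\ell+Z_\ell I_{\ell-1}$, where
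\begin{align*}
\nu_{\ell+1}P_\ell&=\tau\nu_\ell-2F_{2n-1}k_\ell+\nu_{\ell+1}\;,\\
\nu_{\ell+1}Q_\ell&=\tau\nu_\ell-F_{2n-1}k_\ell+\nu_{\ell-1}-2k_{\ell-1}\;,\\
\nu_{\ell+1}Z_\ell&=\nu_{\ell-1}-k_{\ell-1}\;.
\end{align*}
Since $F_{2n}\ne0$, the map $\dot v\mapsto(I_0,I_1,I_2)$ is an isomorphism. At a fixed point of $\Phi^{\circ3}$, the matrix $\MM$ is therefore conjugate to $C_3C_2C_1$, where
\[
C_\ell=\begin{pmatrix}P_\ell&-Q_\ell&Z_\ell\\1&0&0\\0&1&0\end{pmatrix}.
\]
Write the characteristic polynomial of this product as $\mu^3-E_1\mu^2+E_2\mu-E_3$. The $E_j$ are defined for all non-zero $\gamma_0,\gamma_1,\gamma_2$.

We have $F_{2n-1}/\tau\to\theta$ and $\nu_0\nu_1\nu_2=1$. The limit of $C_\ell/\tau$ vanishes outside the first row, and its diagonal entry there is $\lim P_\ell/\tau=(1-2b_\ell)\nu_\ell/\nu_{\ell+1}$. The limit of $(\wedge^2C_\ell)/\tau$ vanishes outside the first column, and its diagonal entry there is $\lim Q_\ell/\tau=(1-b_\ell)\nu_\ell/\nu_{\ell+1}$. Hence, locally uniformly,
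\begin{equation}\label{Eq:Coefficients}
\frac{E_1}{\tau^3}\to\prod_{\ell=0}^2(1-2b_\ell),\qquad
\frac{E_2}{\tau^3}\to\prod_{\ell=0}^2(1-b_\ell),\qquad
E_3=\prod_{\ell=0}^2\left(1-\frac{b_\ell}\theta\right).
\end{equation}

\smallskip\noindent
\emph{Step 3: choice of the orbit.}
Consider the curve
\[
\theta\cdot(\gamma_0,\gamma_1,\gamma_2)=(2t^4,\;8t^9,\;4t^6)\;.
\]
On this curve,
\[
(b_0,b_1,b_2)=(128t^{19},\;1,\;1/2),\qquad
(\nu_0,\nu_1,\nu_2)=\left(\frac1{4t^5},\;2t^3,\;2t^2\right).
\]
So $f_1=4t^3$, $f_2=3t^2$ and $\sum_\ell\omega^\ell f_\ell=\Pi(t)/(4t^5)$. Let $\gamma^*$ be the point with $t=t_*$. It solves the three equations
\[
\prod_\ell(1-2b_\ell)=0,\qquad\prod_\ell(1-b_\ell)=0,\qquad\sum_\ell\omega^\ell f_\ell=0\;.
\]
Near $\gamma^*$, the first two say that $b_2=1/2$ and $b_1=1$. These are independent linear equations in the $\log\gamma_\ell$, so locally they define our curve. Thus $\gamma^*$ is an isolated solution.

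An isolated zero of a holomorphic map in three variables with values in $\C^3$ has positive local degree, so it persists under uniform approximation. For large $n$ we therefore find points converging to $\gamma^*$ at which
\[
E_1=E_2=\sum_\ell\omega^\ell f^{(n)}_\ell=0\;.
\]
By Step 1 they belong to fixed points of $\Phi^{\circ3}$. The eigenvalues of $\MM$ are the cube roots of $E_3$, and $|E_3|<1$ by \eqref{Eq:Det} and \eqref{Eq:Coefficients}. This proves (a), and hence $\Delta_3\ne0$. Since $t_*\ne3/4$, we have $f_1\ne f_2$ at $\gamma^*$, so $\varphi_2\ne0$ by \eqref{Eq:Periodic}.

\smallskip\noindent
\emph{Step 4: the remaining minors.}
A vector annihilated by the first three rows of $J$ is a variation of period $3$. It satisfies the linearization of \eqref{Eq:Periodic}. It is determined by $(I_0,I_1,I_2,\dot\psi_1,\dot\psi_2)$, since bounded solutions of \eqref{Eq:Linear} are unique. The last two rows impose the conditions $\dot\DD_j/\lambda_{j,j}=0$. Put $\Sigma=\dot k_0+\dot k_1+\dot k_2$. By Lemma~\ref{Lem:Aux} and \eqref{Eq:Response}, the coefficients of these five linear equations converge to those of
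\begin{gather}
\dot f_\ell=G_{-1}\dot\psi_1+G_{-2}\,\omega^\ell\dot\psi_2\qquad(\ell=0,1,2),\label{Eq:Ker0}\\
\theta(\Sigma-3\dot\psi_1)=0,\label{Eq:Ker1}\\
\theta(q\Sigma+3\dot\psi_1)=0,\label{Eq:Ker2}
\end{gather}
taken at $\gamma^*$. To prove $\Delta_4\ne0$ for large $n$, it suffices to show that \eqref{Eq:Ker0} and \eqref{Eq:Ker1} have no non-zero solution with $\dot\psi_2=0$. To prove $\Delta_5\ne0$, it suffices to show that \eqref{Eq:Ker0}--\eqref{Eq:Ker2} have no non-zero solution.

By \eqref{Eq:Variation} we have $\dot f_\ell=\nu_\ell\bigl((1-b_\ell)I_\ell+(2b_\ell-1)I_{\ell+1}\bigr)$. In particular,
\[
\dot f_1=2t_*^3I_2,\qquad \dot f_2=t_*^2I_2\;.
\]
In the first case $\dot\psi_2=0$, and in the second case \eqref{Eq:Ker1} and \eqref{Eq:Ker2} give $\dot\psi_1=0$. Either way, \eqref{Eq:Ker0} implies $|\dot f_0|=|\dot f_1|=|\dot f_2|$. As $|t_*|\ne1/2$, we get $I_2=0$. So all $\dot f_\ell$ vanish, $\dot\psi_1=\dot\psi_2=0$, and $\Sigma=0$. The equations $\dot f_0=0$ and $\Sigma=0$ now read
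\begin{align*}
(1-b_*)I_0+(2b_*-1)I_1&=0\;,\\
(8t_*^7-b_*)I_0+(2b_*-8t_*^8)I_1&=0\;.
\end{align*}
Their determinant is the left side of \eqref{Eq:Nondeg}. Hence $I_0=I_1=0$, which proves (b).
\end{proof}

\subsection{A cycle in degree five}

From now on $n\ge3$ is fixed, so large that Lemmas~\ref{Lem:Aux} and \ref{Lem:Limit} hold and $\chi_1\ne0$.

\begin{theorem}\label{Thm:Quintic}
There is a quintic polynomial with distinct roots for which the map \eqref{Eq:Map} has an attracting cycle along which all weights are non-zero.
\end{theorem}

\begin{proof}
\emph{Step 1: a reference orbit.}
Set $e_2=e_3=0$ for the moment. For small $h\in\C$ we look for an orbit of \eqref{Eq:Cayley} of period $n$ that starts with $S=1-h$. The unknowns are the initial values $X,e_1$ and the parameter $Y_1$. The three equations say that $X$ and $S$ return after $n$ steps, and that the product of the $n$ factors $r_1$ equals $1$.

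For $h=0$, the point $(X_0,0,Y_1^*)$ is a solution. A vector in the kernel of the Jacobian at this point gives a solution of \eqref{Eq:Linear} of period $n$, with kicks $\dot e_1\kappa_{1,m}$ and with $y_0=0$. By \eqref{Eq:Exact} we have $y_0=\chi_1\kappa_{1,1}\dot e_1$. So $\dot e_1=0$ and the solution vanishes; then $\dot Y_1=0$ because $\Lambda'(Y_1^*)\ne0$.

The implicit function theorem yields holomorphic solutions $X(h)$, $e_1(h)$ and $Y_1(h)$. We call the resulting orbit the \emph{reference orbit}. The same computation with $y_0=-1$ shows that
\[
e_1(h)=ah+O(h^2),\qquad a=-1/(\chi_1\kappa_{1,1})\ne0\;.
\]
Since $\Lambda'(Y_2^*)\ne0$, there is also a holomorphic function $Y_2(h)$ with $Y_2(0)=Y_2^*$ for which the product of the factors $r_2$ along the reference orbit equals $\omega$.

\smallskip\noindent
\emph{Step 2: rescaling.}
Put $\eps=h^n/\prod_{m=1}^{n-1}(S_m-1)$. We choose the roots by
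\[
Y_1=Y_1(h)+\eps w_1,\qquad Y_2=Y_2(h)+\eps w_2,\qquad Y_3=1-h\;,
\]
where $w=(w_1,w_2)$ is a parameter. For $h\ne0$ we introduce coordinates $v=(\xi,\nu,\gamma)$ and $\varphi$ by
\begin{gather*}
X=X(h)(1+\eps\xi),\qquad S=1-h+\eps\nu,\\
e_1=e_1(h)+\eps\varphi_1,\qquad e_2=\eps\varphi_2,\qquad e_3=\frac{\eps^3\gamma}{h^2(S_1-1)}\;.
\end{gather*}
We compute $n$ steps of \eqref{Eq:Cayley} in these coordinates, for $\nu\ne0$. Here $O(h)$ stands for $h$ times a function that is holomorphic in $(h,v,\varphi,w)$, also at $h=0$.

In step $0$ we have $r_3=h/(\eps\nu)$, so $e_3r_3^2=\eps k/(S_1-1)$ with $k=\gamma/\nu^2$. Since $XS^2-Y_3=S_1-1+O(h)$, the root $\al_3$ adds $\eps(k+O(h))$ to $\log\hat S$. After this step, $e_3$ has order $\eps^2/h$. In the steps $m=1,\dots,n-1$ we have $r_3=h(1+O(h))/(S_m-1)$, so that $e_3r_3^2=\eps^2O(h)$. By the choice of $\eps$, the product of all $n$ factors $r_3$ is $(1+O(h))/\nu$.

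Now regard $e_3r_3^2$ as an input of size $\eps$, and expand the remaining equations \eqref{Eq:Cayley} around the reference orbit. The derivatives along the reference orbit differ from those along the base cycle by $O(h)$. In particular, the derivatives with respect to $Y_1$ and $Y_2$ are $O(h)$. By induction on $m$, the deviations of $\log X$, $\log S$ and $e_j$ (for $j=1,2$) from the reference orbit after $m\le n$ steps are
\[
\eps(x_m+O(h)),\qquad\eps(y_m+O(h)),\qquad
\eps\Bigl(\varphi_j\prod_{l=0}^{m-1}R_l(Y_j^*)+O(h)\Bigr),
\]
with $x_m,y_m$ as in Definition~\ref{Def:Limit}. Hence the $n$-th iterate equals $\Phi+O(h)$.

For $\varphi_1$ and $\varphi_2$ we need the next term as well. We have $\partial\log r_j/\partial\log S=-S/(S-Y_j)$. So for $j=1,2$ the product of the $n$ factors $r_j$ is
\[
\zeta_j\Bigl(1+\eps\bigl(D_j+\Lambda_jw_j+O(h)\bigr)\Bigr),\qquad \Lambda_j:=\Lambda'(Y_j^*)/\zeta_j\ne0\;.
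\]
After $3n$ steps we therefore arrive at
\begin{equation}\label{Eq:Return}
\begin{aligned}
v&\mapsto\Psi(v,\varphi)+O(h)\;,\\
\varphi_1&\mapsto\varphi_1+ah\,\bigl[\DD_1(v,\varphi)+3\Lambda_1w_1+O(h)\bigr]\;,\\
\varphi_2&\mapsto\varphi_2+\eps\varphi_2\bigl[\DD_2(v,\varphi)+3\Lambda_2w_2+O(h)\bigr]\;.
\end{aligned}
\end{equation}

\smallskip\noindent
\emph{Step 3: the cycle and its multipliers.}
Let $(v^*,\varphi^*)$ be the fixed point from Lemma~\ref{Lem:Limit}. We keep $\varphi=\varphi^*$, and we require that $v$ is fixed by \eqref{Eq:Return} and that both square brackets vanish. For $h=0$ these five equations in $(v,w)$ have a solution with $v=v^*$, and the Jacobian determinant is $9\Lambda_1\Lambda_2\Delta_3\ne0$. So we obtain a fixed point of \eqref{Eq:Return} for all small $h$.

Since the brackets vanish there, the derivative of \eqref{Eq:Return} with respect to $(v,\varphi)$ is $\mathrm{id}+B(h)$, where
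\[
B(h)=\operatorname{diag}(1,1,1,ah,\eps\varphi_2^*)\cdot(J+O(h))\;.
\]
As $h\to0$, three eigenvalues of $B(h)$ converge to those of $\MM-\mathrm{id}$. The corresponding multipliers lie in the open unit disk. Moreover,
\[
h^{-2}\det(B(h)-h\mu\cdot\mathrm{id})\to\mu\,(\Delta_3\mu-a\Delta_4)
\]
locally uniformly in $\mu$, so a fourth eigenvalue is asymptotic to $ah\Delta_4/\Delta_3$. The product of all five is $ah\eps\varphi_2^*(\Delta_5+O(h))$, so the fifth is asymptotic to $\eps\varphi_2^*\Delta_5/\Delta_4$. The last two multipliers thus have the form
\[
1+A_1h(1+o(1)),\qquad 1+A_2h^n(1+o(1))
\]
with constants $A_1,A_2\ne0$.

The condition $\operatorname{Re}(A_1h)<0$ holds on an interval of arguments of length $\pi$. On this interval, $h^n$ takes every argument. We can thus fix $\arg h$ so that both $A_1h$ and $A_2h^n$ have negative real part. For small $|h|>0$, all five multipliers then lie in the open unit disk.

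For such $h$ the five roots are finite and distinct, and all $e_j$ are non-zero. Along the cycle we have $S\notin\{0,1,\infty,Y_1,Y_2,Y_3\}$, and consecutive values of $S$ are distinct. Indeed, at times divisible by $n$ we have $S=1-h+\eps\nu$ with $\nu\ne0$, and at all other times $S$ is close to some $S_m\ne1$. Hence all shifts are finite, none is a root, and all steps are defined.
\end{proof}

\subsection{Proof of the main theorems}

We fix the roots $\al_1,\dots,\al_5$ and the cycle from Theorem~\ref{Thm:Quintic}. To increase the degree we add distant roots, as is done for the Weierstrass method in \cite{RSS}. We need a version that is uniform in the number of these roots. To compare states, we normalize them by $c_4=1$; recall that $\al_4=0$.

\begin{lemma}[Distant Roots]\label{Lem:Distant}
For every state $(c,s)$ in the basin of the cycle there are $R,\eta>0$ with the following property. Add any finite number of roots $\al_6,\dots,\al_d$ of absolute value greater than $R$, not necessarily distinct. Then the cycle, with new weights equal to $0$, is attracting for the enlarged map \eqref{Eq:Map}. Its basin contains every state whose old components are $\eta$-close to $(c,s)$ and whose new weights satisfy $\sum_{j\ge6}|c_j|<\eta$.
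\end{lemma}

\begin{proof}
The closure of the orbit of $(c,s)$ has a compact neighborhood on which the step is defined. Choose $R>1$ at least three times as large as the absolute value of every shift in this neighborhood. There, each step multiplies a new weight by $s/(s-\al_j)$, which has absolute value at most $1/2$. The derivative of the return map at the cycle is block triangular, so the cycle remains attracting.

The new roots change the numerator and the denominator in \eqref{Eq:Map} by at most $C\sum_{j\ge6}|c_j|$, with $C$ independent of $d$. So the old components follow the old map with an error $O(2^{-m}\eta)$ in step $m$, as long as they stay in the neighborhood. For small $\eta$ they do so until they reach a neighborhood of the cycle on which the old return map is a contraction in a suitable norm. From there they converge to the cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Cycles}]
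Theorem~\ref{Thm:Quintic} and Lemma~\ref{Lem:Distant} give, in every degree $d\ge5$, a polynomial with distinct roots and an attracting cycle. An attracting cycle persists under small changes of the roots.
\end{proof}

For Theorem~\ref{Thm:Slow} we have to reach the cycle from the state that the first two stages actually produce. If the roots form a tight cluster, this state is close to the \emph{central state}, in which all weights are equal and the shift is the arithmetic mean of the roots.

\begin{lemma}[Reaching the Cycle]\label{Lem:Reach}
For every sufficiently large $d$ there is a non-empty open set of vectors $(\al_1,\dots,\al_d)\in\C^d$ for which the central state lies in the basin of an attracting cycle of \eqref{Eq:Map}.
\end{lemma}

\begin{proof}
Let $(c^*,s^*)$ be a point of the cycle. Let $W(z)=\prod_{m=0}^4(z-t_m)$ be the monic quintic with $W(\al_j)=1/c_j^*$ for $j=1,\dots,5$, and put $t_5=s^*$. After any small change of $t_0,\dots,t_5$, the state with weights $1/W(\al_j)$ and shift $t_5$ is still in the basin.

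We run \eqref{Eq:MapG} backwards from this state, allowing $g$ to have a polynomial part. Set
\begin{align*}
g_5(z)&=\sum_{j=1}^5\frac1{W(\al_j)(z-\al_j)}\;,\\
g_m(z)&=(z-t_m)g_{m+1}(z)+(t_{m+1}-t_m)g_{m+1}(t_m)\qquad(m=4,\dots,0).
\end{align*}
Then \eqref{Eq:MapG} sends $(g_m,t_m)$ to $(g_{m+1},t_{m+1})$, provided that $g_{m+1}(t_m)\ne0$.

The residue of $g_{m+1}$ at $\al_j$ is $1/\prod_{l\le m}(\al_j-t_l)$. As functions of $t_m$, the coefficients of its polynomial part have at most simple poles. So $g_{m+1}(t_m)$ has a double pole at $t_m=\al_j$, and it does not vanish identically. We may thus perturb $t_0,\dots,t_5$ so that they are distinct and all $g_{m+1}(t_m)$ are non-zero. We obtain
\[
g_0(z)=\sum_{j=1}^5\frac1{z-\al_j}+U'(z)
\]
for a polynomial $U$ of degree at most $5$ with $U(0)=0$.

Next we imitate the term $U'$ by roots of weight $1$. For a large integer $K$, add the zeros of $(1+U/K)^K$, repeated according to multiplicity. There are at most $5K$ of them, and their absolute values are at least a constant times $K^{1/5}$. If all weights are $1$, they contribute $U'/(1+U/K)$ to $g$, which converges to $U'$ locally uniformly as $K\to\infty$.

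Start with these weights and with the shift $t_0$. By \eqref{Eq:MapG}, the first six steps converge to those of $(g_0,t_0)$. So after six steps, the shift and the five old weights converge to a state in the basin. At that time the absolute values of the new weights have sum $O(K\cdot K^{-6/5})$, which tends to $0$. We fix $K$ so large that Lemma~\ref{Lem:Distant} applies to the state after six steps.

It remains to make $t_0$ the mean of the roots. For any $d'\ge2$, add $d'$ further roots of weight $1$, equally spaced on a circle. Choose the center of this circle so that the mean of all roots is $t_0$. As the radius tends to infinity, the influence of these roots on the first six steps tends to $0$, and so do their weights after these steps. For a large radius, Lemma~\ref{Lem:Distant} still applies.

This gives one vector of roots for every large $d$. Attracting cycles persist, and the union of their basins is open in the joint space of roots and states. Hence all nearby vectors have the same property.
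\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Slow}]
In the open set of Lemma~\ref{Lem:Reach}, choose a vector $\al^*$ with distinct entries in $\Q(i)$. In the joint space of roots and states, choose a compact neighborhood $\mathcal K$ of $\al^*$ and its central state on which the roots are distinct and all orbits converge to the attracting cycle. By compactness there is an $\eta>0$ such that, throughout $\mathcal K$, the roots have distance at least $\eta$ from each other and from all shifts along the orbit.

For $\al$ in a small neighborhood of $\al^*$ and for small $\delta>0$, consider
\[
p(z)=\prod_{j=1}^d\left(z-\tfrac12-\delta\al_j\right).
\]
Its roots lie in the unit disk and have mutual distance at least $\eta\delta$. We have $\beta\le|a_0/a_1|$, and $|a_0/a_1|\to1/(2d)$ as $\delta\to0$. So all shifts of the first two stages have absolute value less than $1/4$.

Each step of these stages therefore changes the ratio of any two weights by a factor $1+O(\delta)$. Hence the ratios of the weights of $H_L$, and those of the coefficients in the mean that defines $s_L$, are $\exp O((L+1)\delta)$. The constants do not depend on $M$, $L$ or $\vartheta$.

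In the variable $(z-\frac12)/\delta$ the roots are the $\al_j$. If $L\le\eta/\delta$ and $\delta<\eta$, then the third stage starts at distance $O(\eta)$ from the central state. After decreasing $\eta$, this initial state lies in $\mathcal K$. The third stage then converges to the cycle, and in the original variable all shifts have distance at least $\eta\delta$ from the roots.

Finally, for $\al=\al^*$ and $\delta=2^{-b}$, the coefficients of $p$ are in $\Q(i)$ and have $O(b)$ bits.
\end{proof}

\begin{remark}\label{Rem:Optimal}
For fixed $d$ and $M$, Theorem~\ref{Thm:Upper} shows that $L=O(1/\delta)$ steps lead to fast convergence with probability at least $1/2$, whenever the roots have mutual distance at least $\delta$. So the order $1/\delta$ in Theorem~\ref{Thm:Slow} cannot be improved.

Such slow polynomials are rare. If the roots are independent and uniformly distributed in the unit disk, then by \cite[Lemma~6]{BAS} their mutual distance is at least $d^{-3/2}$ with probability at least $1-1/d$. In that case, for fixed $M$, one attempt with $O(d^{13/2}\log d+\log b)$ steps finds a root to $b$ bits with probability at least $1/2$. We have not tried to optimize the exponent of $d$.
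\end{remark}

\end{document}
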